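\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathdots}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\title{Miniversal deformations of bilinear and sesquilinear forms over any field, and closures of complex congruence classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dmytryshyn, Futorny, and Sergeichuk [Linear Algebra Appl. 436 (2012) 2670--2700] gave miniversal deformations of complex matrices under congruence. We give explicit miniversal deformations under congruence and *congruence over every field, characteristic $2$ included. For complex matrices under congruence, we also determine which canonical forms occur in these deformations; that is, we describe the closures of all congruence classes and bundles of $n\times n$ matrices for every $n$.

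{\it AMS classification:} 15A21, 15A22, 15A63

{\it Keywords:} Bilinear forms; Sesquilinear forms; Miniversal deformations; Orbit closures
\end{abstract}

\section{Introduction}

An arbitrarily small perturbation can change the canonical form of a matrix. Arnold \cite{arn} therefore replaced the Jordan form by a \emph{miniversal deformation}: a family with the fewest possible parameters into which all nearby matrices are taken by transformations that depend analytically on their entries. Real matrices under similarity were treated in \cite{gal,gar}, and matrix pencils in \cite{eek,gar}. For forms, miniversal deformations are known for:
\begin{itemize}
\item complex matrices under congruence (Dmytryshyn, Futorny, and Sergeichuk \cite{dfs});
\item complex matrices under *congruence \cite{dfs2};
\item pairs of complex skew-symmetric or symmetric matrices \cite{dm1,dm2}.
\end{itemize}
The equation $X^TA+AX=0$, which gives the number of parameters, was solved over $\C$ by De Ter\'an and Dopico \cite{dd}. Edelman and Jeong \cite{ej} studied it and its sesquilinear analogue over the real numbers, complex numbers, and quaternions.

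In Section \ref{s2} we state Theorem \ref{main}, which extends the main theorems of \cite{dfs,dfs2} from $\C$ to an arbitrary field with involution. It covers, for example, real and $p$-adic forms and forms over imperfect fields of characteristic $2$. No classification of forms is needed, since the deformation can be read off from the singular summands and the cosquare.

A principal use of a miniversal deformation is to find the canonical forms of the matrices near a given one. For congruence over $\C$, this was done in \cite{dfkks} for sizes $2$ and $3$, and we know of no solution for larger sizes. The corresponding problem was solved for pencils by Pokrzywa \cite{pok} (see \cite{eek,dd2} for bundles) and for skew-symmetric pencils by Dmytryshyn and K\aa gstr\"om \cite{dk} (see also \cite{das}). In Section \ref{s3} we state Theorem \ref{clos}, which solves it for complex matrices of every size under congruence. In particular, the closure ordering of congruence classes is induced by that of the pencils $A-xA^T$ under strict equivalence. The analogous statement fails for general systems of forms and linear mappings with relations \cite{bc}. We do not determine the closure ordering over other fields or for *congruence.

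Theorem \ref{main} is proved in Sections \ref{s4}--\ref{s6}, and Theorem \ref{clos} in Sections \ref{s7} and \ref{s8}. The reducing transformation is constructed in Section \ref{s9}.

\section{The main theorem}\label{s2}

Let $\F$ be a field with an involution $a\mapsto\bar a$, and let $\F_0$ be its fixed field. We write $A^*:=\bar A^T$. The involution may be the identity, so congruence is a special case of *congruence $A\mapsto S^*AS$.

All power series are formal, and the involution acts only on their coefficients. Suppose that $\F$ is complete with respect to a nontrivial absolute value satisfying $|\bar a|=|a|$, as are $\mathbb R$, $\C$, and $\mathbb Q_p$. Then everything below also holds with ``power series'' read as ``power series convergent near zero''.

\begin{definition}[cf. \cite{arn,dfs}]\label{def}
A \emph{deformation} of $A\in\F^{n\times n}$ is a matrix $\mathcal A(\mu_1,\dots,\mu_k)$ of power series over $\F$ with constant term $A$. It is \emph{versal} if for each deformation $\mathcal B(\vec\nu)$ of $A$ there are a deformation $\mathcal S(\vec\nu)$ of $I_n$ and power series $\varphi_i(\vec\nu)$ over $\F_0$ without constant terms such that
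\[
\mathcal S(\vec\nu)^*\mathcal B(\vec\nu)\mathcal S(\vec\nu)=\mathcal A(\varphi_1(\vec\nu),\dots,\varphi_k(\vec\nu)).
\]
A versal deformation with the least $k$ is \emph{miniversal}.
\end{definition}

Let $J_r(\lambda)$ be the upper triangular $r\times r$ Jordan block. By a \emph{Hessenberg block} we mean a square matrix with ones on the first subdiagonal and zeros below it. Companion matrices are examples. We call $A$ \emph{reduced} if
\begin{equation}\label{red}
A=A_0\oplus J_{r_1}(0)\oplus\dots\oplus J_{r_t}(0),\qquad
A_0^{-*}A_0=\Phi_1\oplus\dots\oplus\Phi_s,
\end{equation}
in which $A_0$ is nonsingular and the $\Phi_i$ are Hessenberg blocks.

\emph{Every square matrix over $\F$ is *congruent to a reduced one.} Indeed, the first decomposition in \eqref{red} exists over every field with involution \cite{hs2}. Replacing $A_0$ by $S^*A_0S$ replaces its \emph{cosquare} $\Phi=A_0^{-*}A_0$ by $S^{-1}\Phi S$, which can be made a direct sum of companion matrices. In characteristic not $2$, the canonical matrices of \cite[Theorem 2.2]{hs3} that are built from Frobenius blocks are already reduced, up to the order of summands.

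For a monic polynomial $f$ with $f(0)\ne0$, put $f^\vee(x):=\bar f(0)^{-1}x^{\deg f}\bar f(1/x)$. Let $f_i$ be the characteristic polynomial of $\Phi_i$, and define
\[
g_{ij}:=\gcd(f_i,f_j^\vee)\ \text{(monic)},\qquad d_{ij}:=\deg g_{ij},\qquad \gamma_i:=g_{ii}(0).
\]
Since $g_{ii}=g_{ii}^\vee$, we have $\gamma_i\bar\gamma_i=1$. Choose $\F_0$-subspaces $\Lambda_i$ such that
\begin{equation}\label{lam}
\F=\{c-\gamma_i\bar c\mid c\in\F\}\oplus\Lambda_i .
\end{equation}
If the involution is the identity, then $\Lambda_i=\F$ for $\gamma_i=1$, and $\Lambda_i=0$ otherwise. If it is not the identity, then the first summand is the line $\{c\mid c+\gamma_i\bar c=0\}$. In this case one can take $\Lambda_i=\F_0$ for $\gamma_i\ne-1$, and $\Lambda_i=\theta\F_0$ with any $\theta\notin\F_0$ for $\gamma_i=-1$.

We divide all $n\times n$ matrices into strips according to the sizes of
\[
\Phi_1,\dots,\Phi_s,\ J_{r_1}(0),\dots,J_{r_t}(0).
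\]
Let $\D$ be a matrix whose entries are the symbols $0$, $*$, and $\circ_i$. Write $\D[P,Q]$ for its block in the horizontal strip of $P$ and the vertical strip of $Q$. Let $\D(\F)$ be the $\F_0$-space of matrices obtained by substituting elements of $\F$ for the stars and an element of $\Lambda_i$ for $\circ_i$. Let $\D(\vec\varepsilon)$ be the general element of this space, with its coordinates over $\F_0$ as parameters.

\begin{theorem}\label{main}
Let $A$ be a reduced matrix \eqref{red} over any field with involution. Then $A+\D(\vec\varepsilon)$ is a miniversal deformation of $A$, where the nonzero entries of $\D$ are the following.
\begin{itemize}
\item[\rm(i)] The lowest $\lfloor d_{ii}/2\rfloor$ entries of the last column of $\D[\Phi_i,\Phi_i]$ are stars. If $d_{ii}$ is odd, then the next entry up is $\circ_i$.
\item[\rm(ii)] For $i>j$, the lowest $d_{ij}$ entries of the last column of $\D[\Phi_i,\Phi_j]$ are stars.
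\item[\rm(iii)] If $r$ is odd, then the last row of $\D[J_r(0),\Phi_j]$ consists of stars.
\item[\rm(iv)] In each block $\D[J_p(0),J_q(0)]$, diagonal or not, the entry $(p-j,1)$ with $0\le j<p$ is a star if
\[
\text{$j$ is even and $j<q$},\qquad\text{or}\qquad\text{$q$ is odd and $j>q$}.
\]
\end{itemize}
In particular, if $\F$ is complete, then all matrices $A+E$ with small $E$ are simultaneously taken into $A+\D(\F)$ by a *congruence whose matrix $\mathcal S(E)$ is analytic over $\F_0$ and satisfies $\mathcal S(0)=I$.
\end{theorem}

For bilinear forms, each $\circ_i$ is a zero or a star. Thus $\D$ is a $(0,*)$ matrix, and the deformation is \emph{simplest} in the sense of \cite{dfs}. Over $\C$ it has the same number of stars as the deformation in \cite{dfs}, though in general it is written for another representative of the congruence class.

\begin{example}
For $A=I_n$, all $f_i=x-1$ and $\gamma_i=-1$. The entries of $\D$ below the diagonal are stars. Under congruence, the diagonal entries are zeros in characteristic not $2$ and stars in characteristic $2$. Under complex *congruence, they can be taken in $i\mathbb R$.

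For $a\ne0$ and $b\ne2$, the first summand of
\[
a\begin{bmatrix}1&b-1\\1&1\end{bmatrix}+\begin{bmatrix}0&0\\0&*\end{bmatrix}
\]
has the cosquare $\left[\begin{smallmatrix}0&-1\\1&b\end{smallmatrix}\right]$ with respect to the identity involution. Hence this sum is a miniversal deformation under congruence over every field.
\end{example}

\section{Canonical forms that occur in a miniversal deformation}\label{s3}

In this section and in Sections \ref{s7} and \ref{s8}, we consider complex matrices under congruence. Put $X_m:=[0\ \,I_m]$ and $Y_m:=[I_m\ \,0]$, both of size $m\times(m+1)$, and
\[
M_m:=\begin{bmatrix}0&Y_m^T\\X_m&0\end{bmatrix},\quad
H_k(\lambda):=\begin{bmatrix}0&I_k\\J_k(\lambda)&0\end{bmatrix},\quad
\Gamma_k:=\begin{bmatrix}0&&&\iddots\\&&1&\iddots\\&-1&-1&\\1&1&&0\end{bmatrix},
\]
where $\Gamma_k$ is $k\times k$. The matrices $M_m$ and $H_k(0)$ are congruent to $J_{2m+1}(0)$ and $J_{2k}(0)$. Every square matrix is congruent to a direct sum of matrices of these three types \cite{hs1}.

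We express this canonical form through the pencil $A-xA^T$; see \cite{dfkks}. Its left and right minimal indices coincide. We denote them by
\[
\epsilon_1(A)\le\dots\le\epsilon_c(A),\qquad c=c(A).
\]
For $\lambda\in\overline\C:=\C\cup\{\infty\}$, let $\pi_\lambda(A)$ be the partition formed by the degrees of the elementary divisors at $\lambda$. The summand $M_m$ contributes the index $m$. The summand $H_k(\lambda)$ contributes a part $k$ at $\lambda$ and another at $1/\lambda$. The summand $\Gamma_k$ contributes a part $k$ at $(-1)^{k+1}$.

For $\lambda=\pm1$, call an integer $k\ge0$ \emph{single} at $\lambda$ if $(-1)^{k+1}=\lambda$, and \emph{paired} otherwise. A partition is \emph{admissible} at $\lambda$ if each of its positive paired parts has even multiplicity. The indices and partitions determine $A$ up to congruence. They are subject only to $\pi_\lambda=\pi_{1/\lambda}$, the admissibility of $\pi_{\pm1}$, and
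\begin{equation}\label{size}
n=\sum_i(2\epsilon_i+1)+\sum_{\lambda\in\overline\C}|\pi_\lambda|,
\end{equation}
where $|\pi|$ is the sum of the parts of $\pi$. It follows that
\begin{equation}\label{par}
|\pi_{-1}|\equiv0,\qquad|\pi_1|\equiv n-c\pmod 2 .
\end{equation}

The \emph{bundle} of $A$ \cite[Section 3]{dfkks} consists of the matrices whose invariants are obtained from those of $A$ by moving the reciprocal pairs of eigenvalues other than $\pm1$. The eigenvalues must remain distinct and different from $\pm1$.

By versality, a class or a bundle meets a miniversal deformation of $B$ arbitrarily near $B$ if and only if its closure contains $B$. The next theorem tells when this happens. For a partition $\pi=(a_1\ge a_2\ge\cdots)$, let
\[
w_k(\pi):=\sum_j\min(k,a_j),
\]
which is the number of boxes in the first $k$ columns of its Young diagram. Put
\[
\alpha_k(A):=\sum_i\max(k-\epsilon_i(A),0),\qquad
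\beta_k(A,\lambda):=k\,c(A)+w_k(\pi_\lambda(A)).
\]

\begin{theorem}\label{clos}
Let $A,B\in\C^{n\times n}$.

{\rm(a)} The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $B$ lies in the closure of the congruence class of $A$;
\item[\rm(ii)] $B-xB^T$ lies in the closure of the strict equivalence class of $A-xA^T$;
\item[\rm(iii)] $\alpha_k(A)\le\alpha_k(B)$ and $\beta_k(A,\lambda)\le\beta_k(B,\lambda)$ for all $k\ge1$ and $\lambda\in\overline\C$.
\end{itemize}

{\rm(b)} $B$ lies in the closure of the bundle of $A$ if and only if there is a map $\psi:\overline\C\to\overline\C$ that fixes $1$ and $-1$, satisfies $\psi(1/\lambda)=1/\psi(\lambda)$, and is such that
\[
\alpha_k(A)\le\alpha_k(B),\qquad
k\,c(A)+w_k\Big(\sum_{\psi(\lambda)=\mu}\pi_\lambda(A)\Big)\le\beta_k(B,\mu)
\]
for all $k\ge1$ and $\mu\in\overline\C$. Here partitions are added part by part.
\end{theorem}

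\begin{example}
Let $A=\Gamma_1\oplus H_1(-1)\oplus H_1(\lambda)$ with $\lambda\ne\pm1$. The closure of its class contains $J_3(0)\oplus\Gamma_2$. It does not contain $J_5(0)$, since $\beta_1(A,-1)=2$ and $\beta_1(J_5(0),-1)=1$.
\end{example}

\section{A method for verifying miniversality}\label{s4}

We return to an arbitrary $\F$. As in \cite{arn}, we work with the orthogonal complement of the $\F_0$-space
\[
T(A):=\{C^*A+AC\mid C\in\F^{n\times n}\}.
\]
Put $\tau(a):=a$ if $\F=\F_0$, and $\tau(a):=a+\bar a$ otherwise. In every characteristic, $\tau:\F\to\F_0$ is nonzero and $\tau(\bar a)=\tau(a)$. Hence
\[
\langle Y,Z\rangle:=\tau(\tr Y^*Z)=\sum_{i,j}\tau(\bar y_{ij}z_{ij})
\]
is a nondegenerate $\F_0$-bilinear form. Since $\langle Y,C^*A+AC\rangle=\langle C,AY^*+A^*Y\rangle$, we have
\[
N(A):=T(A)^\perp=\{Y\mid AY^*+A^*Y=0\}.
\]

\begin{lemma}\label{crit}
If the pairing $\langle\,,\rangle$ between $N(A)$ and $\D(\F)$ is nondegenerate on both sides, then $A+\D(\vec\varepsilon)$ is miniversal.
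\end{lemma}

\begin{proof}
The hypothesis means that $\F^{n\times n}=T(A)\oplus\D(\F)$. Versality follows by substituting $E=\mathcal B(\vec\nu)-A$ in Theorem \ref{transf}.

Now let $\mathcal A(\mu_1,\dots,\mu_k)$ be any versal deformation. Apply Definition \ref{def} to $\mathcal B=A+E$, with the $\F_0$-coordinates of $E$ as variables, and compare the linear terms. We find that $\F^{n\times n}$ is spanned over $\F_0$ by $T(A)$ and the $k$ linear coefficients of $\mathcal A$. Thus $k\ge\dim_{\F_0}\D(\F)$.
\end{proof}

Let $A$ be reduced and let $Y=[Y_{ij}]$ be partitioned as $\D$. Multiplying the equation of $N(A)$ on the left by $A_0^{-*}\oplus I$, we obtain
\begin{align}
\Phi_iY_{ji}^*+Y_{ij}&=0&&\text{if strip $i$ belongs to $\Phi_i$},\label{e1}\\
J_r(0)Y_{ji}^*+J_r(0)^TY_{ij}&=0&&\text{if strip $i$ belongs to $J_r(0)$}.\label{e2}
\end{align}
So the system splits into independent systems, one for each diagonal block and one for each pair $(Y_{ij},Y_{ji})$, even if $A_0$ is not block diagonal. It suffices to check the hypothesis of Lemma \ref{crit} for each of them. When no $\circ_i$ is present, we must show that \emph{the entries at the positions of the stars can be prescribed arbitrarily and determine the solution.}

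\section{Blocks of $\D$ that correspond to the nonsingular summand}\label{s5}

For $g=\sum g_jx^j$, a sequence $(y_k)_{k\in\mathbb Z}$ is \emph{$g$-recurrent} if $\sum_jg_jy_{k+j}=0$ for all $k$. Such sequences are used in \cite[Lemma 2.3]{hs3}, following Sergeichuk, to construct a matrix with a given cosquare. We use them to solve \eqref{e1}.

\begin{lemma}\label{rec}
Let $u$ and $v$ be the rows $(0,\dots,0,1)$ of lengths $\deg f_i$ and $\deg f_j$. Then
\[
Y\longmapsto(y_k)_{k\in\mathbb Z},\qquad y_k:=u\Phi_i^kYv^*,
\]
is a bijection from the solutions of $Y=\Phi_iY\Phi_j^*$ to the $g_{ij}$-recurrent sequences. If $z_0,z_1,\dots$ are the entries of the last column of $Y$, read upwards, then for $0\le k<\deg f_i$
\begin{equation}\label{tri}
y_k=z_k+(\text{a fixed linear combination of }z_0,\dots,z_{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le k<\deg f_i$, the first nonzero entry of $u\Phi_i^k$ is $1$, and it is followed by $k$ entries. This gives \eqref{tri}. It also shows that $p\mapsto up(\Phi_i)$ identifies $\F[x,x^{-1}]/(f_i)$ with the space of rows. The same holds for $v$ and $\Phi_j$.

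Thus matrices $Y$ correspond to sesquilinear pairings
\[
b(p,q)=up(\Phi_i)\,Y\,(vq(\Phi_j))^*
\]
between the two quotient rings. The equation $Y=\Phi_iY\Phi_j^*$ says that $b(xp,xq)=b(p,q)$. Equivalently, $b(p,q)=\ell(p(x)\bar q(1/x))$, where $\ell$ is the linear functional on $\F[x,x^{-1}]$ with $\ell(x^k)=y_k$. A functional $\ell$ defines a pairing between the quotients exactly when it vanishes on the ideals $(f_i)$ and $(f_j^\vee)$. Their sum is $(g_{ij})$.
\end{proof}

\subsection{Off-diagonal blocks $\D[\Phi_i,\Phi_j]$}

Let $i>j$. The two equations \eqref{e1} are equivalent to
\[
Y_{ji}=-\Phi_jY_{ij}^*,\qquad Y_{ij}=\Phi_iY_{ij}\Phi_j^*.
\]
Since $g_{ij}(0)\ne0$, a $g_{ij}$-recurrent sequence is determined by $y_0,\dots,y_{d_{ij}-1}$, and these are arbitrary. By \eqref{tri}, the same is true of $z_0,\dots,z_{d_{ij}-1}$. These are the entries at the stars in Theorem \ref{main}(ii).

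\subsection{Diagonal blocks $\D[\Phi_i,\Phi_i]$}

We omit the index $i$ and write $g_{ii}=\sum_{j=0}^dg_jx^j$. Then $g_d=1$ and $g_j=\gamma\bar g_{d-j}$. The equation is $Y=-\Phi Y^*$, which implies $Y=\Phi Y\Phi^*$. If $Y$ solves the latter equation, then so does $-\Phi Y^*$, and its sequence is $(-\bar y_{-1-k})$. By Lemma \ref{rec}, we must therefore describe the $g$-recurrent sequences for which
\begin{equation}\label{refl}
y_{-1-k}=-\bar y_k\qquad(k\in\mathbb Z).
\end{equation}

The reflection $k\mapsto-1-k$ has no fixed points. Hence, in any characteristic, a sequence satisfying \eqref{refl} is given by arbitrary $y_0,y_1,\dots$. For such a sequence, put $R_k:=\sum_jg_jy_{k+j}$. Then
\[
R_{-1-d-k}=-\sum_jg_j\bar y_{k+d-j}=-\gamma\bar R_k .
\]
Let $h:=\lfloor d/2\rfloor$. The equations $R_k=0$ with $k\ge-h$ successively express $y_{d-h},y_{d-h+1},\dots$ through $y_0,\dots,y_{d-h-1}$. They also imply that $R_k=0$ for $k\le h-d-1$.

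\medskip\noindent\emph{Case 1: $d=2h$.} No equation remains. By \eqref{tri}, the entries $z_0,\dots,z_{h-1}$ are arbitrary and determine $Y$, as required.

\medskip\noindent\emph{Case 2: $d=2h+1$.} One equation remains:
\[
R_{-h-1}=w-\gamma\bar w=0,\qquad w:=\sum_{j=0}^hg_{h+1+j}\,y_j .
\]
Here $w-z_h$ is a linear combination of $z_0,\dots,z_{h-1}$. So the solutions are parametrized by $z_0,\dots,z_{h-1}\in\F$ and $w\in K$, where $K$ is the kernel of $c\mapsto c-\gamma\bar c$.

This map is selfadjoint for the form $\tau(\bar ab)$ on $\F$, so $K$ is the orthogonal complement of its image. By \eqref{lam}, the pairing between $K$ and $\Lambda$ is nondegenerate. In particular, the solution space and the corresponding block of $\D(\F)$ have the same dimension. If a solution is orthogonal to this block, then $z_0=\dots=z_{h-1}=0$, and $w=z_h\in K$ is orthogonal to $\Lambda$. Hence $w=0$ and $Y=0$.

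\section{Blocks of $\D$ that involve singular summands}\label{s6}

\subsection{Blocks $\D[J_r(0),\Phi_j]$}

Let strip $i$ belong to $J_r(0)$ and put $Z:=Y_{ij}$. By \eqref{e1}, $Y_{ji}=-\Phi_jZ^*$. Then \eqref{e2} becomes $J_r(0)^TZ=J_r(0)Z\Phi_j^*$. In terms of the rows $z_1,\dots,z_r$ of $Z$, this reads
\[
z_{k-1}=z_{k+1}\Phi_j^*\quad(1\le k\le r),\qquad z_0=z_{r+1}=0 .
\]
Since $\Phi_j$ is nonsingular, the even-numbered rows vanish. If $r$ is even, so do the odd-numbered rows. If $r$ is odd, then $z_r$ is arbitrary and determines them. This gives Theorem \ref{main}(iii).

\subsection{Blocks $\D[J_p(0),J_q(0)]$}

We split the entries into chains, as is done for a diagonal block in \cite[Section 5.3]{dfs}. Let $U:=Y_{ij}$ be $p\times q$ and $V:=Y_{ji}$. We allow $i=j$, in which case $U=V$. The equations \eqref{e2} are
\[
u_{a-1,b}+\bar v_{b,a+1}=0,\qquad v_{b-1,a}+\bar u_{a,b+1}=0\qquad(1\le a\le p,\ 1\le b\le q),
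\]
where entries outside a block are zero.

The \emph{successor} of a position $(a,b)$ in one of $U,V$ is the position $(b,a+2)$ in the other, if it exists. Passing to the successor is injective and increases the sum of the indices. So the positions fall into disjoint chains. Each chain starts in one of the first two columns of a block and ends in one of the last two rows of a block.

The equations say precisely that the successor of an entry $y$ is $-\bar y$, and that second columns and penultimate rows are zero. Therefore a chain carries one free element of $\F$ if it starts in a first column and ends in a last row. All other chains are zero.

Consider the chain that starts at $(p-j,1)$ in $U$. The distances of its positions from the last rows of their blocks are
\[
j,\ q-1,\ j-2,\ q-3,\ j-4,\ \dots
\]
It ends at the first term equal to $0$ or $1$, and it is free if that term is $0$. If $\lfloor j/2\rfloor\le\lfloor(q-1)/2\rfloor$, this happens exactly when $j$ is even. Otherwise it happens exactly when $q$ is odd. The same argument applies to $V$. So the free chains are those that start at the stars in Theorem \ref{main}(iv).

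By Lemma \ref{crit}, Theorem \ref{main} is proved.

\section{Elementary degenerations}\label{s7}

We write $A\to B$ if $B$ lies in the closure of the congruence class of $A$. This relation is transitive and compatible with direct sums. For partitions of the same number, $\pi$ \emph{dominates} $\rho$ if $w_k(\pi)\le w_k(\rho)$ for all $k$. The matrices $\Gamma_0$ and $H_0(\lambda)$ are empty.

\subsection{Degenerations obtained from pencils and nilpotent orbits}

\begin{lemma}\label{old}
\begin{itemize}
\item[\rm(D1)] $M_p\oplus M_q\to M_{p-1}\oplus M_{q+1}$ for $1\le p\le q$.
\item[\rm(D2)] $M_{m+1}\oplus H_k(\lambda)\to M_m\oplus H_{k+1}(\lambda)$ for $m,k\ge0$ and $\lambda\in\C$.
\item[\rm(D3)] If $c(A)=0$, $\pi_\lambda(A)=(k_\lambda,k_\lambda)$ for all $\lambda\in\overline\C$, and $\sum k_\lambda=2m+1$, then $A\to M_m\oplus M_m$.
\item[\rm(D4)] If $A$ and $B$ have the same minimal indices, and for each $\lambda$ the partition $\pi_\lambda(A)$ has the same sum as $\pi_\lambda(B)$ and dominates it, then $A\to B$.
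\end{itemize}
\end{lemma}

\begin{proof}
We use the doubling applied to skew-symmetric pencils in \cite{dk}. The \emph{double} of a pencil $X-xY$ is the matrix $\left[\begin{smallmatrix}0&Y^T\\X&0\end{smallmatrix}\right]$. Strictly equivalent pencils have congruent doubles, so each degeneration of pencils gives a degeneration of their doubles.

Let $L_m:=X_m-xY_m$, and let $E_k(\lambda)$ be the $k\times k$ Kronecker block with eigenvalue $\lambda\in\overline\C$. By \cite{pok}, there are degenerations of pencils
\begin{gather*}
L_p\oplus L_q\to L_{p-1}\oplus L_{q+1},\qquad
L_{m+1}\oplus E_k(\lambda)\to L_m\oplus E_{k+1}(\lambda),\\
\textstyle\bigoplus_{\lambda\in\overline\C}E_{k_\lambda}(\lambda)\to L_m\oplus L_m^T
\end{gather*}
under the stated conditions. Their doubles give (D1)--(D3).

For (D4) we use the Gerstenhaber--Hesselink theorem; see \cite{hes} and \cite[Sections 5.1 and 6.2]{cm}. It states that the nilpotent orbits of $GL$, $O$, and $Sp$ in their Lie algebras are classified by Jordan type, and that their closure ordering is dominance. The types that occur are, respectively, all partitions, those admissible at $1$, and those admissible at $-1$.

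We treat each pair $\{\lambda,1/\lambda\}$ separately. If $\lambda\ne\pm1$, we double a degeneration of Jordan matrices. If $\lambda=\pm1$, we take a nonsingular $G=\lambda G^T$. For $N$ with $N^TG+GN=0$ and without eigenvalues $\pm1$,
\begin{equation}\label{cay}
\text{the cosquare of }G(I+N)\text{ is }\lambda(I-N)^{-1}(I+N).
\end{equation}
So for nilpotent $N$, the partition $\pi_\lambda(G(I+N))$ is the Jordan type of $N$. A degeneration of $N$ now gives the required degeneration of $G(I+N)$.
\end{proof}

\subsection{Degenerations obtained by bordering}

The next two degenerations require a different construction. The second one lowers the rank of the pencil by one.

\begin{lemma}\label{new}
\begin{itemize}
\item[\rm(D5)] $M_{m+1}\oplus\Gamma_{k-2}\to M_m\oplus\Gamma_k$ for $m\ge0$ and $k\ge2$.
\item[\rm(D6)] Let $k_\lambda=k_{1/\lambda}\ge0$ be integers, almost all zero. Let $\Omega$ be the set of those $\lambda=\pm1$ at which $k_\lambda$ is paired, and let $\sum k_\lambda-|\Omega|=2m+1$ with $m\ge0$. Suppose that $c(A)=0$, $\pi_\lambda(A)=(k_\lambda,k_\lambda)$ for $\lambda\in\Omega$, and $\pi_\lambda(A)=(k_\lambda)$ for $\lambda\notin\Omega$. Then
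\[
A\to M_m\oplus\bigoplus_{\lambda\in\Omega}\Gamma_{k_\lambda+1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a construction common to both statements. Let $\Omega\subseteq\{1,-1\}$ and $R:=\bigoplus_{\lambda\in\Omega}\Gamma_{n_\lambda}$, where $n_\lambda\ge1$ is single at $\lambda$. For any $(m+1)\times(m+1)$ matrix $W$ and any column $v$, put
\[
\widetilde A:=\begin{bmatrix}W&Y_m^T&0\\X_m&0&0\\ve_1^T&0&R\end{bmatrix}.
\]
Applying the congruence $tI_{m+1}\oplus t^{-1}I_m\oplus I$ and letting $t$ tend to $0$, we see that $\widetilde A\to M_m\oplus R$. We will choose $W$ and $v$ so that $\widetilde A$ has the required invariants.

The column $\xi=(1,x,\dots,x^m)^T$ and the row $\eta=(x^m,\dots,x,1)$ satisfy
\[
(X_m-xY_m)\xi=0,\qquad\eta(Y_m^T-xX_m^T)=0.
\]
In $\widetilde A-x\widetilde A^T$, replace column $1$ by the combination $\xi$ of the first $m+1$ columns, and row $m+1$ by the combination $\eta$ of the first $m+1$ rows. The remaining $m\times m$ parts of $X_m-xY_m$ and $Y_m^T-xX_m^T$ are unimodular. Hence the pencil is equivalent over $\C[x]$ to $I_{2m}\oplus Z$, where
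\[
Z:=\begin{bmatrix}p&-x^{m+1}v^T\\v&Q\end{bmatrix},\qquad Q:=R-xR^T,\qquad p:=\eta(W-xW^T)\xi .
\]
The matrix unit $W=e_{i+1}e_1^T$ gives $p=x^{m-i}-x^{m+1+i}$. So $p$ can be any polynomial satisfying
\begin{equation}\label{pal}
x^{2m+1}p(1/x)=-p(x).
\end{equation}

For $\lambda\in\Omega$, let $z_\lambda$ be a nonzero multiple of the first coordinate vector of the summand $\Gamma_{n_\lambda}$. Then $Rz_\lambda=\lambda R^Tz_\lambda$, and $z_\lambda$ spans the kernels of both $Q(\lambda)$ and $Q(\lambda)^T$. Take $v:=\sum R^Tz_\lambda$. Then
\[
Q^{-1}v=\sum_{\lambda\in\Omega}\frac{z_\lambda}{\lambda-x},\qquad
v^TQ^{-1}=\sum_{\lambda\in\Omega}\frac{z_\lambda^T}{1-\lambda x},\qquad
v^TQ^{-1}v=\sum_{\lambda\in\Omega}\frac{z_\lambda^TRz_\lambda}{\lambda-x}.
\]
Here $z_\lambda^TRz_\lambda=0$ unless $n_\lambda=1$. If $n_\lambda=1$, then $\lambda=1$, and $z_1^TRz_1$ can be given any nonzero value.

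Put $\delta:=\det Q$ and $s:=p+x^{m+1}v^TQ^{-1}v$. The Schur complement formulas give $\det Z=s\delta$ and
\begin{equation}\label{adj}
\adj Z=\begin{bmatrix}\delta&x^{m+1}\delta\,v^TQ^{-1}\\-\delta\,Q^{-1}v&\ s\adj Q-x^{m+1}\delta\,Q^{-1}vv^TQ^{-1}\end{bmatrix}.
\end{equation}

At a finite $\lambda\notin\Omega$, the matrix $Z(\lambda)$ has corank at most $1$. At $\lambda\in\Omega$ it has corank at most $2$. In the latter case, the order at $\lambda$ of the penultimate diagonal entry of the Smith form of $Z$ is therefore the least order of an entry of \eqref{adj}. The upper left block has order $n_\lambda$, and the off-diagonal blocks have order $n_\lambda-1$. In the lower right block, $\adj Q(\lambda)$ is a nonzero multiple of $z_\lambda z_\lambda^T$, and
\begin{equation}\label{lead}
x^{m+1}\delta\,Q^{-1}vv^TQ^{-1}=(x-\lambda)^{n_\lambda-2}\big(c_\lambda z_\lambda z_\lambda^T+O(x-\lambda)\big).
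\end{equation}
The constant $c_\lambda\ne0$ does not depend on the scaling of the vectors $z_{\pm1}$. We need not examine $\infty$, since $\pi_\infty=\pi_0$.

\medskip\noindent\emph{Proof of {\rm(D5)}.} Take $R=\Gamma_k$ and $W=0$. Then $s=0$, so $c(\widetilde A)=1$. By \eqref{adj} and \eqref{lead}, the partition of $\widetilde A$ at $(-1)^{k+1}$ is $(k-2)$. The other partitions are empty. By \eqref{size}, the minimal index is $m+1$. Thus $\widetilde A$ is congruent to $M_{m+1}\oplus\Gamma_{k-2}$.

\medskip\noindent\emph{Proof of {\rm(D6)}.} Take $n_\lambda=k_\lambda+1$, so that $A$ and $\widetilde A$ have the same size. Put
\[
s_0:=\det(A-xA^T)/\delta .
\]
This rational function satisfies \eqref{pal}, because the sizes of $A$ and $R$ differ by $2m+1$. Its order at $\lambda\in\Omega$ is exactly $n_\lambda-2$, and it has no finite poles outside $\Omega$. We set $p:=s_0-x^{m+1}v^TQ^{-1}v$, so that $s=s_0$, and scale the $z_\lambda$ as follows.
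\begin{itemize}
\item If $n_\lambda=1$, we choose $z_\lambda$ so that $p$ has no pole at $\lambda=1$.
\item If $n_\lambda\ge2$, we choose $z_\lambda$ so that the leading term of \eqref{lead} equals that of $s_0\adj Q$.
\end{itemize}
Then $p$ is a polynomial. It satisfies \eqref{pal} because $s_0$ and $x^{m+1}/(1-x)$ do, so it is given by some $W$.

We now have $\det Z=\det(A-xA^T)$. This gives $c(\widetilde A)=0$ and $\pi_\lambda(\widetilde A)=\pi_\lambda(A)$ whenever $\lambda\notin\Omega$ or $k_\lambda=0$. At the remaining $\lambda$, the least order in \eqref{adj} is $n_\lambda-1=k_\lambda$, while $\det Z$ has order $2k_\lambda$. Hence $\pi_\lambda(\widetilde A)=(k_\lambda,k_\lambda)$, and $\widetilde A$ is congruent to $A$.
\end{proof}

\section{Closures of classes and bundles}\label{s8}

Fix $\lambda=\pm1$ and a partition $\sigma$, with $|\sigma|$ even if $\lambda=-1$. Among the admissible partitions dominated by $\sigma$ there is one that dominates all the others \cite[Lemma 6.3.3]{cm}. It is called the \emph{collapse} of $\sigma$, and we denote it by $\sigma^\flat$.

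\begin{lemma}\label{col}
Let $\rho$ be admissible at $\lambda$ and let $r\ge0$ be an integer. If $\lambda=1$, assume that $|\sigma|\equiv r+|\rho|\pmod2$. If $w_k(\sigma)\le kr+w_k(\rho)$ for all $k$, then the same inequalities hold for $\sigma^\flat$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is nonempty. By concavity, there is a partition $\tilde\rho$ of $|\sigma|$ with
\[
w_k(\tilde\rho)=\min(kr+w_k(\rho),|\sigma|).
\]
It is dominated by $\sigma$. It suffices to show that $\tilde\rho$ is admissible, for then $w_k(\sigma^\flat)\le w_k(\tilde\rho)$.

Let $b$ be the largest part of $\tilde\rho$. Each positive part at most $b-2$ has the same multiplicity in $\tilde\rho$ as in $\rho$, and only one of $b-1$ and $b$ is paired. So we need only show that the total number of positive paired parts is even. For $\lambda=-1$, this holds because $|\sigma|$ is even. For $\lambda=1$, it is clear if $b=1$. If $b>1$, the number of parts is $r+w_1(\rho)\equiv r+|\rho|\equiv|\sigma|$, so the number of even parts is even.
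\end{proof}

\subsection{Proof of Theorem \ref{clos}(a)}

The implication (i)$\Rightarrow$(ii) is clear. The implication (ii)$\Rightarrow$(iii) is the usual semicontinuity argument; cf. \cite{pok}. By the Kronecker form, $\alpha_k(A)$ is the nullity of $A-xA^T$ on polynomial vectors of degree less than $k$. For finite $\lambda$, the number $\beta_k(A,\lambda)$ is its nullity on $(\C[x]/(x-\lambda)^k)^n$. These nullities are invariant under strict equivalence and cannot decrease in a limit. The inequality at $\infty$ is the same as at $0$.

Assume (iii). Write $c:=c(A)$ and $r:=c(B)-c$. Let $\epsilon_i,\pi_\lambda$ be the invariants of $A$, and $\epsilon_i',\rho_\lambda$ those of $B$. Comparing $\alpha_k$ for large $k$ gives $r\ge0$. The inequalities for $\beta_k$ are
\begin{equation}\label{w}
w_k(\pi_\lambda)\le kr+w_k(\rho_\lambda).
\end{equation}

For $j\le c$ and $k=\epsilon_j'$, we have
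\[
jk-(\epsilon_1+\dots+\epsilon_j)\le\alpha_k(A)\le\alpha_k(B)=jk-(\epsilon'_1+\dots+\epsilon'_j).
\]
So $\sum_{i\le j}(\epsilon_i-\epsilon_i')\ge0$. Let $d$ be this sum for $j=c$, with $d=0$ if $c=0$. The list
\begin{equation}\label{ind}
\epsilon'_1,\ \dots,\ \epsilon'_{c-1},\ \epsilon'_c+d
\end{equation}
dominates $\epsilon_1,\dots,\epsilon_c$, so it can be reached by the moves (D1). We may thus assume that \eqref{ind} is the list of minimal indices of $A$. We prove that $A\to B$ by induction on $r$.

\medskip\noindent\emph{Case 1: $r=0$.} We use induction on $d$. By \eqref{w} and \eqref{size}, the numbers $|\rho_\lambda|-|\pi_\lambda|$ are nonnegative and have sum $2d$. If $d=0$, then (D4) applies.

Otherwise choose a finite $\lambda$ with $|\rho_\lambda|>|\pi_\lambda|$. Put $e:=2$ if $\lambda=\pm1$, and $e:=1$ otherwise. By \eqref{par}, $|\rho_\lambda|\ge|\pi_\lambda|+e$. Let $a\ge0$ be the largest part of $\pi_\lambda$, and obtain $\sigma$ from $\pi_\lambda$ by increasing this part by $e$. The sequence $w_k(\rho_\lambda)$ increases strictly until it reaches $|\rho_\lambda|$, and $w_a(\rho_\lambda)\ge|\pi_\lambda|$. Hence
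\[
w_{a+j}(\rho_\lambda)\ge|\pi_\lambda|+\min(j,e)=w_{a+j}(\sigma)\qquad(j\ge0).
\]
So \eqref{w} holds with $\sigma$ in place of $\pi_\lambda$. We now lower the last index in \eqref{ind} by one in one of three ways.
\begin{itemize}
\item If $\lambda\ne\pm1$, then (D2) replaces $\pi_\lambda=\pi_{1/\lambda}$ by $\sigma$.
\item If $\lambda=\pm1$ and $a$ is single, then (D5) replaces $\pi_\lambda$ by $\sigma$.
\item If $\lambda=\pm1$ and $a$ is paired, then (D2) replaces $\pi_\lambda=(a,a,\dots)$ by $(a+1,a+1,\dots)$. This partition is admissible and lies immediately below the inadmissible $\sigma$ in dominance, so it is $\sigma^\flat$. By Lemma \ref{col}, it satisfies \eqref{w}.
\end{itemize}
In each case $d$ decreases and \eqref{w} is preserved.

\medskip\noindent\emph{Case 2: $r>0$.} Choose $\mu\in\C\setminus\{\pm1\}$ with $\pi_\mu$ empty. If $c>0$, we use (D2) to replace $M_{\epsilon_c'+d}$ by $M_{\epsilon_c'}\oplus H_d(\mu)$. This preserves \eqref{w}, since $w_k((d))\le k\le kr$. We then remove the common summands $M_{\epsilon'_1},\dots,M_{\epsilon'_c}$ from $A$ and $B$. So we may assume that $c(A)=0$ and $c(B)=r$.

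Let $k_\lambda\ge0$ be the largest part of $\pi_\lambda$, put $K:=\sum k_\lambda$, and define $\Omega$ as in (D6). Then $K-|\Omega|$ is odd, and we write it as $2m+1$ with $m\in\mathbb Z$. Taking for $k$ in \eqref{w} the $r$th part of $\pi_\lambda$, we find that $|\pi_\lambda|-|\rho_\lambda|$ is at most the sum of the $r$ largest parts of $\pi_\lambda$. By \eqref{size},
\begin{equation}\label{avg}
r(2\epsilon'_1+1)\le\sum_{i=1}^r(2\epsilon_i'+1)=\sum_\lambda(|\pi_\lambda|-|\rho_\lambda|)\le rK.
\end{equation}
If $r=1$, then \eqref{par} shows that $|\pi_\lambda|-|\rho_\lambda|$ and $k_\lambda$ have different parities for $\lambda\in\Omega$. Therefore
\begin{equation}\label{one}
|\pi_\lambda|-|\rho_\lambda|\le k_\lambda-1\qquad(r=1,\ \lambda\in\Omega),
\end{equation}
and the same summation gives $\epsilon_1'\le m$ when $r=1$.

\smallskip\noindent\emph{Case 2a: $\epsilon'_1\le m$.} The matrix $A$ is congruent to a direct sum with a summand of the kind in (D6). Hence $A\to C$, where $C$ has the single minimal index $m$. Its partition $\pi'_\lambda$ is obtained from $\pi_\lambda$ by deleting the largest part and, if $\lambda\in\Omega$, increasing the next part by one.

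We check that $(C,B)$ satisfies (iii). The inequalities for $\alpha_k$ follow from $\epsilon_1'\le m$. For $\beta_k$ we need
\[
w_k(\pi_\lambda')\le h(k):=k(r-1)+w_k(\rho_\lambda).
\]
For $k\le k_\lambda$ this is \eqref{w}, since $w_k(\pi'_\lambda)=w_k(\pi_\lambda)-k$. In particular, $h(k_\lambda)\ge|\pi_\lambda|-k_\lambda$. For $k>k_\lambda$, the left side equals $|\pi_\lambda|-k_\lambda$ if $\lambda\notin\Omega$, and is larger by one if $\lambda\in\Omega$. The function $h$ increases strictly until it reaches its supremum. For $\lambda\in\Omega$, this supremum is at least $|\pi_\lambda|-k_\lambda+1$: it is infinite if $r\ge2$, and \eqref{one} applies if $r=1$. This proves (iii), and $C\to B$ by induction.

\smallskip\noindent\emph{Case 2b: $\epsilon'_1>m$.} Then $r\ge2$ and $2\epsilon'_1+1\ge2m+3\ge K$. So equality holds throughout \eqref{avg}. It follows that all $2\epsilon'_i+1=K$ and that the $r$ largest parts of each $\pi_\lambda$ equal $k_\lambda$.

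By (D3), $A\to C$, where $C$ has the minimal indices $\epsilon_1',\epsilon_2'$, and its partition $\pi_\lambda'$ is $\pi_\lambda$ without the two largest parts. We have $w_k(\pi'_\lambda)=w_k(\pi_\lambda)-2k$ for $k\le k_\lambda$, and $w_k(\pi'_\lambda)$ is constant for $k\ge k_\lambda$. Hence $w_k(\pi'_\lambda)\le k(r-2)+w_k(\rho_\lambda)$ for all $k$. Thus $(C,B)$ satisfies (iii), and $C\to B$ by induction.\qed

\subsection{Proof of Theorem \ref{clos}(b)}

Write $\pi_\lambda:=\pi_\lambda(A)$ and, for a given $\psi$, put $\sigma_\mu:=\sum_{\psi(\lambda)=\mu}\pi_\lambda$. Such sums also describe the coalescence of eigenvalues of pencils \cite{eek,dd2}.

\medskip\noindent\emph{Necessity.} Let matrices $A_i$ from the bundle converge to $B$. Denote by $\lambda^{(i)}$ the eigenvalue of $A_i$ that corresponds to an eigenvalue $\lambda$ of $A$. Passing to a subsequence, we may assume that each $\lambda^{(i)}$ has a limit $\psi(\lambda)\in\overline\C$. Let $\psi$ fix all other points.

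Take a finite $\mu$ that is the image of some eigenvalue; for other finite $\mu$, only $c(A)\le c(B)$ is required. For the eigenvalues with $\psi(\lambda)=\mu$, choose integers $l_\lambda\ge0$ with sum $k$. The polynomials $h_i:=\prod(x-\lambda^{(i)})^{l_\lambda}$ tend to $(x-\mu)^k$. The nullity of $A_i-xA_i^T$ on $(\C[x]/(h_i))^n$ is
\[
k\,c(A)+\sum w_{l_\lambda}(\pi_\lambda),
\]
so this number is at most $\beta_k(B,\mu)$. The columns of the diagram of $\sigma_\mu$ are the columns of all these $\pi_\lambda$ taken together. Hence the maximum of the last sum over all choices of the $l_\lambda$ is $w_k(\sigma_\mu)$. The inequality at $\infty$ is the same as at $0$. The inequalities for $\alpha_k$, and with them $c(A)\le c(B)$, follow by semicontinuity.

\medskip\noindent\emph{Sufficiency.} Let $C$ have the minimal indices of $A$, the partitions $\sigma_\mu$ at $\mu\ne\pm1$, and the partitions $\sigma_\mu^\flat$ at $\mu=\pm1$. For $\mu=\pm1$ we have $\sigma_\mu=\pi_\mu+2\nu$, where $\nu$ is the sum of the $\pi_\lambda$ over representatives of the pairs $\{\lambda,1/\lambda\}$ with $\lambda\ne\pm1$ and $\psi(\lambda)=\mu$. By \eqref{par}, Lemma \ref{col}, and part (a), we have $C\to B$. It remains to show that $C$ lies in the closure of the bundle of $A$.

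A Jordan matrix with one eigenvalue and partition $\sum\pi_\lambda$ is a limit of matrices that have the partitions $\pi_\lambda$ at distinct eigenvalues. To see this, perturb the diagonal entries of its blocks. By doubling, this settles the summands of $C$ with $\mu\ne\pm1$.

Let $\mu=\pm1$. Consider
\[
G=\begin{bmatrix}0&0&I\\0&G_0&0\\\mu I&0&0\end{bmatrix},\qquad
N=\begin{bmatrix}P&*&*\\0&N_0&*\\0&0&-P^T\end{bmatrix},\qquad N^TG+GN=0,
\]
where $G_0=\mu G_0^T$ is nonsingular, and $P$ and $N_0$ are nilpotent of Jordan types $\nu$ and $\pi_\mu$. The formula for induced nilpotent orbits \cite[Theorem 7.3.3]{cm} states that a generic such $N$ has type $(\pi_\mu+2\nu)^\flat$. So $G(I+N)$ is congruent to the summand of $C$ with eigenvalue $\mu$.

Perturb $P$ as above, so that it has the partitions $\pi_\lambda$ at small eigenvalues $t_\lambda$ with all $\pm t_\lambda$ distinct and nonzero. The diagonal blocks of $N$ then have disjoint spectra. By \eqref{cay}, the perturbed $G(I+N)$ has the partition $\pi_\mu$ at $\mu$ and the partitions $\pi_\lambda$ at distinct reciprocal pairs near $\mu$. Doing this for all summands, we obtain matrices from the bundle of $A$ arbitrarily close to $C$.\qed

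\section{Appendix: The reducing transformation}\label{s9}

Reducing transformations are obtained in \cite{dfs,dfs2} as infinite products; see \cite{bss} for similarity over valued fields. We use Cauchy's method of majorants, whose formal part works over any field.

Suppose that $\F^{n\times n}=T(A)+\D(\F)$. Fix an $\F_0$-linear map $L:\F^{n\times n}\to\F^{n\times n}$ such that
\begin{equation}\label{L}
Z+L(Z)^*A+AL(Z)\in\D(\F)\qquad\text{for all }Z.
\end{equation}
If $\F$ is complete, put $\|Z\|:=(\sum|z_{ij}|^2)^{1/2}$ and $a:=\|A\|$, and choose $\kappa>0$ such that $\|L(Z)\|\le\kappa\|Z\|$ for all $Z$.

\begin{theorem}\label{transf}
There is a matrix $\mathcal S(E)$ of power series in the $\F_0$-coordinates of $E$ such that $\mathcal S(0)=I$ and all coefficients of
\[
\mathcal S(E)^*(A+E)\mathcal S(E)-A
\]
lie in $\D(\F)$. If $\F$ is complete, then these series converge near zero. Moreover, the series of homogeneous components converges to a nonsingular matrix whenever
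\[
\|E\|<e_0:=\frac1{4\kappa(1+a\kappa)}.
\]
\end{theorem}

\begin{proof}
We seek $\mathcal S=I+X$ with $X=\sum_{k\ge1}X^{(k)}$, where $X^{(k)}$ is homogeneous of degree $k$. The equation
\[
X=L(Z),\qquad Z:=E+X^*E+EX+X^*(A+E)X,
\]
determines each $X^{(k)}$ from the preceding ones. Since
\[
\mathcal S^*(A+E)\mathcal S-A=Z+X^*A+AX,
\]
the first assertion follows from \eqref{L}.

Let $\F$ be complete, and let $y(e)=\sum_{k\ge1}y_ke^k$ be the formal solution of
\begin{equation}\label{maj}
y=\kappa\big(e(1+y)^2+ay^2\big).
\end{equation}
By induction, $y_k\ge0$ and $\|X^{(k)}(E)\|\le y_k\|E\|^k$. Likewise, if $E=\sum t_iE_i$ in a basis over $\F_0$, then the norms of the monomial terms of $X^{(k)}$ sum to at most $y_k(\sum|t_i|\,\|E_i\|)^k$.

The number $b:=1/(1+2a\kappa)$ solves \eqref{maj} for $e=e_0$. The partial sums $s_k:=\sum_{i\le k}y_ie_0^i$ satisfy
\[
s_0=0,\qquad s_k\le\kappa\big(e_0(1+s_{k-1})^2+as_{k-1}^2\big),
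\]
so $s_k\le b$ for all $k$. This proves both statements on convergence. For $\|E\|<e_0$ we also have $\|X\|\le b\|E\|/e_0<1$, so $I+X$ is nonsingular.
\end{proof}

\end{document}
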